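\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcounter{contador}
\newtheorem{propo}[contador]{Proposition}
\newtheorem{teo}[contador]{Theorem}
\newtheorem{lem}[contador]{Lemma}
\newtheorem{nota}[contador]{Remark}
\newtheorem{corol}[contador]{Corollary}

\newcommand{\bx}{{\mathbf x}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{The global periodicity problem for rational maps\\ is undecidable}
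\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether a parametric family of rational maps
contains a periodic map. This already happens for birational maps of the real plane and
for second order rational recurrences with $2$-periodic coefficients, even when only
finitely many periods are known to occur. For maps having a fixed point, the problem is
undecidable in $\R^k$ and in $\C^k$ for all $k\ge4$. In contrast, we solve it for every
family of rational maps of $\R^2$ having a fixed point. In that case a number of normal
form steps that does not depend on the period is enough, and the set of periods of the
family is computable and is either finite or cofinite.
\end{abstract}

\noindent {\sl 2020 Mathematics Subject Classification:} \texttt{39A23, 39A20, 37G05,
14E07, 03D35}

\noindent {\sl Keywords:} Periodic maps; Globally periodic recurrences; Normal forms;
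Birational maps; Hilbert's tenth problem.

\section{Introduction}

Let $\K$ be $\R$ or $\C$. A rational map $F$ of $\K^k$ is {\it periodic} if $F^p=\Id$
for some $p\ge1$, and the least such $p$ is its {\it period}. The {\it global
periodicity problem} asks for the periodic members of a given parametric family of maps.
The subject of this paper is whether it can be solved by a general method.

Complete answers are known for several particular families. Among them are the Lyness
type recurrences \cite{CL}, the linear fractional recurrences of orders two and three
\cite{BK1,BK2} and the QRT maps \cite{Ts}; see also \cite{CGMs,GL}. Cima, Gasull and
Ma\~nosa \cite{CGM} proposed a general strategy for maps with a fixed point. By the
Montgomery-Bochner Theorem \cite{MZ}, a periodic map is locally conjugate to its linear
part, so all the obstructions given by Normal Form Theory must vanish. In the examples
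of \cite{CGM} the first few obstructions either characterize the periodic cases or leave
a finite list of possible periods, and each period on the list is then settled by
elimination. Those authors single out the determination of the possible periods as the
main difficulty. We show that in general this difficulty cannot be overcome, and that for
real planar maps with a fixed point it always can.

By a {\it family} of rational maps of $\K^k$ we mean
\[
F_\ba(\bx)=\left(\frac{P_1(\bx,\ba)}{Q(\bx,\ba)},\dots,\frac{P_k(\bx,\ba)}{Q(\bx,\ba)}\right),
\qquad \ba\in\K^m,
\]
where $P_1,\dots,P_k,Q$ are polynomials with integer coefficients and
$Q(\cdot,\ba)\not\equiv0$ for all $\ba$. The family is {\it pointed} if
$Q(\mathbf 0,\ba)\ne0$ and $F_\ba(\mathbf 0)=\mathbf 0$ for all $\ba$. Its {\it set of
periods} consists of the periods of its periodic members. For each given $p$, Tarski's
algorithm \cite{Ta} decides whether $p$ belongs to this set. We write
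$\N=\{0,1,2,\dots\}$.

Our first result concerns a single family of planar maps, in which one parameter $n$ is
regarded as the input.

\begin{teo}\label{tplane}
There is a family $F_{n,\ba}$, $(n,\ba)\in\R\times\R^m$, of birational maps of $\R^2$
with the following properties. For $n\in\N$, let $\Pi_n$ be the set of periods of the
subfamily $\{F_{n,\ba}:\ba\in\R^m\}$. Then:
\begin{enumerate}[(i)]
\item $\Pi_n$ is finite for every $n\in\N$;
\item no algorithm decides, given $n$, whether $\Pi_n$ is empty;
\item for every computable function $C:\N\to\N$ there is an $n$ such that
$\Pi_n\neq\emptyset$ and $\min\Pi_n>C(n)$.
\end{enumerate}
\end{teo}

So no procedure can produce a finite list of candidate periods, even under the promise
that such a list exists. The dimension is the lowest possible. Indeed, a periodic map of
the line is a M\"obius map, the period of a M\"obius map other than the identity is
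determined by the quotient $\tr^2/\det$ of its matrix, and the values of this quotient in
a family can be computed.

A recurrence is {\it globally periodic} if all its well-defined solutions have a common
period. Second order recurrences with $2$-periodic coefficients, such as the
$2$-periodic Lyness recurrence solved in \cite{CGM}, already exhibit the same phenomenon.

\begin{corol}\label{crec}
There are real rational functions $R_0,R_1$, depending rationally on parameters
$(n,\ba)$, such that no algorithm decides, given $n\in\N$, whether the recurrence
\[
x_{j+2}=\begin{cases}R_0(x_j,x_{j+1};n,\ba)&\text{for $j$ even,}\\
R_1(x_j,x_{j+1};n,\ba)&\text{for $j$ odd,}\end{cases}
\]
is globally periodic for some $\ba\in\R^m$.
\end{corol}

The periodic maps in Theorem~\ref{tplane} have no real fixed point, and the proof uses
inequalities between the parameters. In higher dimension neither feature is needed, and
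the problem is undecidable in the setting of \cite{CGM}.

\begin{teo}\label{tfour}
Let $\K$ be $\R$ or $\C$, and let $k\ge4$. No algorithm decides whether a pointed family
of rational maps of $\K^k$ contains a periodic map. Moreover, for $\K=\R$ there is a
pointed family with the properties (i)--(iii) of Theorem~\ref{tplane}.
\end{teo}

In the real plane a fixed point changes the answer. The {\it degree} of a rational map is
the largest degree of the polynomials $P_i,Q$ in an expression of it without common
factors. Fixed points are always understood to be points where the map is regular.

\begin{teo}\label{tpos}
\begin{enumerate}[(i)]
\item There is a computable function $e(d)$ such that every periodic rational map $F$ of
$\R^2$ of degree at most $d$, having a fixed point in $\R^2$, satisfies $\deg F^n\le e(d)$
for all $n$.
\item For every pointed family $F_\ba$ of rational maps of $\R^2$ one can compute a
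semialgebraic set $\mathcal S\subset\R^m$ such that, for all $p$,
\[
F_\ba\ \text{has period } p\quad\Longleftrightarrow\quad
\ba\in\mathcal S\ \text{ and }\ DF_\ba(\mathbf 0)\ \text{has order } p.
\]
\item The set of periods of such a family is either finite or has finite complement. An
algorithm decides which case holds and lists the corresponding finite set.
\end{enumerate}
\end{teo}

The set $\mathcal S$ is defined by a condition that bounds the degrees of the iterates,
together with the normal form conditions up to order $e(d)+1$. Both cases of (iii) occur,
as the Lyness recurrence and the linear recurrence $x_{j+2}=ax_{j+1}-x_j$ show.

The negative results are obtained by reduction from Matiyasevich's theorems
\cite{M70,M74}. The closest earlier results that we know of are due to J.-A.~Weil (see
\cite{Bo}) and Abramov \cite{Ab}. They state that one cannot decide whether a linear
differential or difference equation has a nonzero rational solution for some values of
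its parameters. Undecidable questions about automorphisms and orbits in algebraic
geometry appear in \cite{Po,Be}. In the parametric problems of Weil and Abramov the
existence of a solution directly forces a parameter to be an integer. Periodicity, on the
other hand, produces roots of unity, and relations between roots of unity give
congruences instead of equations. The main task is therefore to make the map itself rule
out a wrap-around. Over $\R$ we do it by forcing a rotation angle $2\pi h/N$ to have
$h=1$. Over $\C$ we force a multiplier to have order $N^2$ while all the encoded integers
stay below $N$.

Theorem~\ref{tpos} rests on the classification of plane birational maps by degree growth
\cite{Gi,DF}. The idea of controlling degrees through the hyperbolic geometry of the
intersection form comes from the theory of the Cremona group; see \cite{X,BC}.

Section~\ref{strace} contains a periodicity criterion for triangular maps.
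Theorem~\ref{tplane} and Corollary~\ref{crec} are proved in Section~\ref{splane}, and
Theorem~\ref{tfour} in Section~\ref{sfour}. Sections~\ref{shodge} and~\ref{spos}, which
are independent of the previous ones, give the proof of Theorem~\ref{tpos}. We do not
settle the decidability of the problem for pointed families in $\R^3$, for families in
$\C^2$ and $\C^3$, for polynomial maps in general, or for autonomous scalar recurrences.

\section{Periodicity conditions for triangular maps}\label{strace}

Let $\alpha$ be a primitive $N$-th root of unity and let $\mu_N$ be the group it
generates. For $f\in\C(x)$ we define
\[
\Tr f(x)=\sum_{j=0}^{N-1}f(\alpha^jx).
\]
If $f$ has a pole of order at most $e$ at $q\in\C^*$, we write
$\lc_e(f,q)=\lim_{x\to q}(1-x/q)^ef(x)$. Item (i) of the next lemma is a variant of the
criterion for triangular maps given in \cite{CGM}. The other two items turn it into
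finitely many conditions at the poles of $f$.

\begin{lem}\label{ltrace}
\begin{enumerate}[(i)]
\item The map $(x,y)\mapsto(\alpha x,y+f(x))$ is periodic if and only if $\Tr f=0$. In
that case its period is $N$.
\item If the poles of $f$ on the orbit $q\mu_N$ have order at most $e$, then
\[
\lc_e(\Tr f,q)=\sum_{q'\in q\mu_N}\lc_e(f,q').
\]
\item If $\Tr f$ has no pole in $\C^*$, and $f$ has poles of order less than $N$ at $0$
and $\infty$, then $\Tr f$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
The $N$-th iterate of the map in (i) is $(x,y+\Tr f(x))$. Item (ii) holds because
$\lc_e(f(\alpha^jx),q)=\lc_e(f,\alpha^jq)$. In (iii), $\Tr f$ is a Laurent polynomial in
$x^N$ whose exponents lie strictly between $-N$ and $N$.
\end{proof}

\section{On a family of planar maps}\label{splane}

\subsection{The family and its periodic members}

We first work with a complex coordinate $x$, in which the real line becomes the unit
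circle. Set
\[
\tau(x)=i\,\frac{1-x}{1+x},\qquad\text{so that}\qquad
\tau(e^{i\varphi})=\tan\frac\varphi2,\qquad \tau(-x)=-\frac1{\tau(x)}.
\]
For $f\in\C(x)$ put $f^*(x)=\overline{f(1/\bar x)}$. Then $f=f^*$ if and only if $f$ is a
real rational function of $\tau(x)$.

Fix $\nu\ge1$. The parameters are real numbers $s,s_1,\dots,s_\nu,\kappa,c,c_0,c_1,c_2,c_3$
and complex numbers $\rho_1,\dots,\rho_\nu$, each $\rho_j$ counting as two real
parameters. Put
\[
\theta=4\arctan s,\quad \gamma=\frac{1+is}{1-is}=e^{i\theta/2},\quad \alpha=\gamma^2,\quad
\beta_j=\frac{1+is_j}{1-is_j},\quad q_j=-(j+2),
\]
and $\sigma=\tau(x/\gamma)$. Let $\mathcal E(\sigma)$ be the Taylor polynomial of degree
three of $\exp(c_1\sigma+c_2\sigma^2+\frac23c_3\sigma^3)$, and define
\begin{align*}
f(x)&=\frac{\kappa}{1-x/2}+\sum_{j=1}^\nu\left(\frac1{1-x/q_j}
-\frac{\rho_j}{1-x/(\beta_jq_j)}\right),\\
b(x)&=c+\sigma^{-4}-c_0\,\sigma^4\,\mathcal E(-1/\sigma)+f(x)+f^*(x).
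\end{align*}
Then $b=b^*$, the function $b$ is regular at $0$ and $\infty$, and its only possible poles
on the unit circle are $\gamma$ and $-\gamma$. We consider the map
\begin{equation}\label{G}
G(x,y)=\left(\alpha x,\ \tau(x)^2\,\big(y+b(x)\big)\right).
\end{equation}
In the coordinate $t=\tau(x)$ it becomes the real birational map
\begin{equation}\label{F}
F(t,y)=\left(\frac{(1-s^2)t+2s}{1-s^2-2st},\ t^2\big(y+B(t)\big)\right),
\end{equation}
where $B(\tau(x))=b(x)$. We have $\sigma=(t-s)/(1+st)$, and $f+f^*=2\operatorname{Re}f$
for real $t$. Hence $B$ is a quotient of polynomials with integer coefficients in $t$ and
the parameters, whose denominator does not vanish identically for any real values of the
parameters. So \eqref{F} is a family in our sense.

When $\alpha$ has even order $N$ we have $\gamma^N=\alpha^{N/2}=-1$. Thus the angles
$\varphi_j=(2j+1)\theta/2$ are not multiples of $\pi$, and we can define
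\[
\Theta=\sum_{j=0}^{N/2-1}\left(\frac8{\sin^3\varphi_j}-\frac6{\sin\varphi_j}\right).
\]

\begin{propo}\label{pplane}
If $G$ is periodic, then $\alpha$ has even order $N$, the period is $N$, and
\begin{enumerate}[(a)]
\item $\kappa=0$;
\item for $1\le j\le\nu$ there is $m_j\in\N$ such that $\beta_j=\alpha^{m_j}$ and
$\rho_j=\prod_{l=0}^{m_j-1}\tau(\alpha^lq_j)^2$;
\item $c_3=\Theta$.
\end{enumerate}
Conversely, if $\alpha$ has even order and (a), (b), (c) hold, then $G$ is periodic for
suitable real values of $c,c_0,c_1,c_2$.
\end{propo}

\begin{proof}
If $G$ is periodic, then $\alpha$ has some finite order $N$. The coefficient of $y$ in the
second component of $G^N$ is
\[
\prod_{j=0}^{N-1}\tau(\alpha^jx)^2=(-1)^N\left(\frac{1-x^N}{1-(-x)^N}\right)^2 .
\]
It must be a root of unity, so $N$ is even.

Assume from now on that $N$ is even, and set
\[
w(x)=\prod_{j=0}^{N/2-1}\left(2-\alpha^jx-\alpha^{-j}x^{-1}\right).
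\]
This function satisfies $w=w^*$, is nonnegative on the unit circle, has all its zeros in
$\mu_N$, and has poles of order $N/2$ at $0$ and $\infty$. Since $\alpha^{N/2}=-1$,
\begin{equation}\label{w}
\frac{w(x)}{w(\alpha x)}=\frac{2-x-x^{-1}}{2+x+x^{-1}}=\tau(x)^2 .
\end{equation}
In the coordinates $x$ and $v=w(x)y$ the map $G$ becomes $(\alpha x,\,v+w(x)b(x))$. By
Lemma~\ref{ltrace}(i) it is periodic if and only if $\Tr(wb)=0$, and then its period is
$N$. Let us find the poles of $\Tr(wb)$ in $\C^*$. As $\Tr(wb)^*=\Tr(wb)$, it suffices to
consider $|x|\ge1$.

On the circle $|x|=2$ the only possible pole of $wb$ is $2$. By Lemma~\ref{ltrace}(ii),
$\Tr(wb)$ is regular on this circle if and only if (a) holds.

On the circle $|x|=|q_j|$ the possible poles of $wb$ are $q_j$ and $\beta_jq_j$. If
$\beta_j\notin\mu_N$, then $\lc_1(\Tr(wb),q_j)=w(q_j)\ne0$. If $\beta_j\in\mu_N$, then
$\lc_1(\Tr(wb),q_j)=w(q_j)-\rho_jw(\beta_jq_j)$. By \eqref{w}, $\Tr(wb)$ is regular on all
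these circles if and only if (b) holds.

On the unit circle the possible poles $\gamma$ and $-\gamma$ lie in one orbit, on which
$w$ does not vanish. The function $\sigma$ is a local coordinate at $\gamma$, and
$x\mapsto-x$ changes $\sigma$ into $-1/\sigma$. So, up to a function regular at $\gamma$,
\[
\Tr(wb)=\sigma^{-4}\big(w(x)-c_0\,w(-x)\,\mathcal E(\sigma)\big).
\]
Therefore $\Tr(wb)$ is regular on the unit circle if and only if
\begin{equation}\label{jet}
c_0\,\mathcal E(\sigma)=\frac{w(x)}{w(-x)}+O(\sigma^4).
\end{equation}
Let $t_j=\tan(\varphi_j/2)$, a nonzero real number. By \eqref{w} and the addition formula
for the tangent,
\[
\frac{w(x)}{w(-x)}=\prod_{j=0}^{N/2-1}\tau(\alpha^jx)^2
=\prod_{j=0}^{N/2-1}\left(\frac{t_j+\sigma}{1-t_j\sigma}\right)^2 .
\]
The coefficient of $\sigma^3$ in the logarithm of this product is
$\frac23\sum_j(t_j^3+t_j^{-3})$. It equals $\frac23\Theta$, because
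$t_j+t_j^{-1}=2/\sin\varphi_j$. Hence \eqref{jet} has a unique solution
$(c_0,c_1,c_2,c_3)$, this solution is real, and $c_3=\Theta$.

This proves the first assertion. For the converse, choose $c_0,c_1,c_2$ so that
\eqref{jet} holds. Then $\Tr(wb)$ has no pole in $\C^*$, and by Lemma~\ref{ltrace}(iii) it
is a constant, necessarily real. By the same lemma $\Tr w$ is a constant, necessarily
positive. Increasing $c$ by $c'$ adds $c'\Tr w$ to $\Tr(wb)$, so a suitable real $c$ gives
$\Tr(wb)=0$.
\end{proof}

\subsection{Two trigonometric estimates}

The sum $\Theta$ has size comparable to $N^3$ for every primitive $N$-th root $\alpha$.
Comparing it with the angle $\theta$ therefore singles out the smallest rotation.

\begin{lem}\label{lone}
Let $\theta=2\pi h/N$, where $N$ is even, $0<h<N/2$ and $\gcd(h,N)=1$. Then
\[
|\Theta|\sin^3(\theta/2)\le20\quad\Longleftrightarrow\quad h=1 .
\]
\end{lem}

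\begin{proof}
Note that $N\ge4$ and that $h$ is odd. Write $g(v)=8/v^3-6/v$. This function is odd, and
$0<g(v)\le8/v^3$ on $(0,1]$.

For $0\le j<N/2$, the numbers $(2j+1)h$ run once through the odd classes modulo $N$. So
the numbers $|\sin\varphi_j|$ are the $\sin(\pi r/N)$ with $r=1,3,\dots,N-1$. The values
$r=1$ and $r=N-1$ correspond to two indices $j$ and $j'=N/2-1-j$. Since
$\varphi_{j'}=\pi h-\varphi_j$ and $h$ is odd, these two terms of $\Theta$ are equal. For
the remaining terms we use $\sin(\pi r/N)\ge2\min(r,N-r)/N$. We obtain
\[
\Big|\,|\Theta|-2g\big(\sin(\pi/N)\big)\Big|\le
2N^3\sum_{r\ge3,\ r\text{ odd}}r^{-3}<0.11\,N^3 .
\]
If $h=1$, this gives $|\Theta|\sin^3(\pi/N)\le16+0.11\pi^3<20$.

If $h\ge3$, then $N\ge8$ and $8-6\sin^2(\pi/N)>7$. Hence
$g(\sin(\pi/N))>7N^3/\pi^3>0.22\,N^3$ and $|\Theta|>0.33\,N^3$. Since
$\sin(\pi h/N)\ge6/N$, we get $|\Theta|\sin^3(\theta/2)>0.33\cdot216>20$.
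\end{proof}

Matiyasevich \cite{M74} constructed a polynomial $A$ with integer coefficients such that,
for each $n\in\N$, the equation $A(n,x_1,\dots,x_l)=y+4^y$ has at most one solution in
natural numbers, while the size of this solution is not bounded by any computable function
of $n$. In particular, solvability is undecidable. We use this result in the following
form.

\begin{teo}[{\bf Matiyasevich}]\label{tmat}
There is a polynomial $P\in\Z[n,m_0,\dots,m_\nu]$ such that for each $n\in\N$ the system
\begin{equation}\label{dio}
P(n,m_0,\dots,m_\nu)=0,\qquad m_0=4^{m_1},
\end{equation}
has at most one solution $\bm\in\N^{\nu+1}$, and the set $\mathcal H$ of those $n$ for
which it has one is not recursive.
\end{teo}

We fix this $P$ and this $\nu$. Let $\delta$ be the degree of $P$, let $\|P\|$ be the sum
of the absolute values of its coefficients, and put $K=\delta+2+\|P\|$. As in Richardson's
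work \cite{Ri}, the integer unknowns will be replaced by real numbers that are forced to
be close to them.

\begin{lem}\label{lapprox}
Let $n\in\N$, $N\ge4$, $\theta=2\pi/N$ and $\varepsilon=\tan(\theta/2)$. Let
$m_1,\dots,m_\nu$ be integers in $[0,N/2)$, and let $m_0=4^{m_1}$. Define
\[
z_0=\prod_{l=0}^{m_1-1}\big|\tau(-3e^{il\theta})\big|^2,\qquad
z_j=\frac{\tan(m_j\theta/2)}{\varepsilon}\quad(1\le j\le\nu),
\]
and $M=n+4+\sum_{j=0}^\nu m_j$, $Z=n+4+\sum_{j=0}^\nu z_j$. If
$\varepsilon\le\min(M,Z)^{-K}$, then
\[
M/2\le Z\le2M\qquad\text{and}\qquad|P(n,\bz)-P(n,\bm)|<1/2 .
\]
\end{lem}

\begin{proof}
Put $Y=\min(M,Z)\ge4$ and $\eta=4Y^{3-2K}\le1/16$. As $\theta\le2\varepsilon$, we have
$\theta^2Y^3\le\eta$.

Let $j\ge1$. The convexity of the tangent gives $m_j\le z_j$, so $m_j\le Y$. Since
$\tan v\le v(1+v^2)$ for $0\le v\le1$, we also have $z_j\le(1+\eta)m_j$. Next,
\[
4(1-\varphi^2)\le\big|\tau(-3e^{i\varphi})\big|^2=\frac{5+3\cos\varphi}{5-3\cos\varphi}\le4,
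\]
and so $m_0\ge z_0\ge(1-m_1^3\theta^2)m_0\ge(1-\eta)m_0$.

Thus $|z_j-m_j|\le\eta m_j$ for all $j\ge0$. This gives $M/2\le Z\le2M$, hence $M\le2Y$.
Estimating each monomial,
\[
|P(n,\bz)-P(n,\bm)|\le\|P\|\,2^\delta\eta\,(2Y)^\delta\le\|P\|\,Y^{2\delta+4-2K}
=\|P\|\,Y^{-2\|P\|}<\tfrac12 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{tplane} and Corollary \ref{crec}}\label{ssproof}

\begin{proof}[Proof of Theorem~\ref{tplane}]
In terms of the parameters of \eqref{F} and of $n$, put
\[
\varepsilon=\frac{2s}{1-s^2}=\tan\frac\theta2,\qquad z_0=|\rho_1|,\qquad
z_j=\frac{s_j}\varepsilon\quad(j\ge1),\qquad Z=n+4+\sum_{j=0}^\nu z_j,
\]
and recall that $\sin(\theta/2)=2s/(1+s^2)$. Consider the conditions
\begin{equation}\label{cond}
\begin{gathered}
0<s<1,\qquad s_1,\dots,s_\nu\ge0,\qquad |c_3|\sin^3(\theta/2)\le20,\\
Z^{-5K}\le\varepsilon\le Z^{-K},\qquad |P(n,\bz)|\le1/2 .
\end{gathered}
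\end{equation}
They define a semialgebraic set over $\mathbb Q$ in the variables
$n,s,s_1,\dots,s_\nu,\rho_1,c_3$. So there is a polynomial $\Phi$ with integer
coefficients, in these and some auxiliary real variables, such that \eqref{cond} holds if
and only if $\Phi=0$ for some values of the auxiliary variables. Let $F_{n,\ba}$ be the
family \eqref{F} with $\kappa$ replaced by $\Phi$, where $\ba$ collects all the parameters
other than $n$. Fix $n\in\N$.

Suppose that $F_{n,\ba}$ has period $N$. By Proposition~\ref{pplane}, $N$ is even and is
the order of $\alpha$, the conditions \eqref{cond} hold, and $c_3=\Theta$. Since
$0<\theta<\pi$, Lemma~\ref{lone} gives $\theta=2\pi/N$ with $N\ge4$. Since $s_j\ge0$, the
exponents in (b) can be taken in $[0,N/2)$, and then $s_j=\tan(m_j\theta/2)$. So the $z_j$
are the numbers of Lemma~\ref{lapprox}, and that lemma gives $|P(n,\bm)|<1$. Hence $\bm$
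solves \eqref{dio} and $n\in\mathcal H$. Moreover
\[
4/N\ge\tan(\pi/N)=\varepsilon\ge Z^{-5K}\ge(2M)^{-5K}.
\]
The solution $\bm$ is unique, so $M$ depends only on $n$ and $N$ is bounded. This proves
(i).

Conversely, let $\bm$ solve \eqref{dio}. Take $N=4M^{2K}$, $\theta=2\pi/N$,
$s=\tan(\theta/4)$ and $s_j=\tan(m_j\theta/2)$, and define $\rho_j$ and $c_3$ by (b) and
(c). The first line of \eqref{cond} holds by Lemma~\ref{lone}. From
$\pi/N\le\varepsilon\le4/N$ we get $\frac12M^{-2K}\le\varepsilon\le M^{-2K}$. Then
Lemma~\ref{lapprox} gives $|P(n,\bz)|<1/2$ and $M/2\le Z\le2M$. As $M\ge4$, we have
$Z\le M^2$ and $M\le Z^2$, whence $Z^{-5K}\le\varepsilon\le Z^{-K}$. So the auxiliary
variables can be chosen with $\Phi=0$. The polynomial $\Phi$ does not involve
$c,c_0,c_1,c_2$, and by Proposition~\ref{pplane} these can be chosen so that the map is
periodic.

We have shown that $\Pi_n\ne\emptyset$ if and only if $n\in\mathcal H$, which is (ii). If
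(iii) failed for some $C$, testing the periods $p\le C(n)$ one by one would decide
$\mathcal H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{crec}]
With $B$ as in the family $F_{n,\ba}$, take
\[
R_0=x_{j+1}^2\big(x_j+B(x_{j+1})\big),\qquad R_1=\frac{(1-s^2)x_j+2s}{1-s^2-2sx_j}.
\]
Then $(x_{2j+1},x_{2j})=F_{n,\ba}^{\,j}(x_1,x_0)$. So the recurrence is globally periodic
if and only if $F_{n,\ba}$ is periodic.
\end{proof}

\section{On some four-dimensional maps with a fixed point}\label{sfour}

\subsection{A complex family and its periodic members}

With complex parameters we cannot impose inequalities. Instead, we use the poles of an
invariant curve to read off the numbers $\lambda^N$ and $\lambda^n$, $0\le n<N$, for a root
of unity $\lambda$ whose order may be much larger than $N$.

Let $r(x)=x/(1-x)$ and fix $m\ge1$. The parameters are
\[
\alpha,\quad\lambda_l,\quad\omega_l,\quad\beta_j,\quad\gamma_{j,l},\quad c_{j,l}
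\qquad(0\le j\le m,\ l=1,2),
\]
except that we set $\beta_0=\gamma_{0,1}=\gamma_{0,2}=1$. Let $\Phi_1,\dots,\Phi_L$ be
polynomials with integer coefficients in the parameters other than the $c_{j,l}$. Take the
distinct integers $q_{j,l}=2j+l+1$, and put
\[
R_l(x)=\sum_{j=0}^m r(q_{j,l}\,x),\qquad r_{j,l}(x)=r(q_{j,l}\,\beta_j\,x).
\]
We consider the pointed family
\begin{equation}\label{H}
H(x,y_1,y_2,z)=\big(\alpha x,\ \lambda_1y_1+R_1(\alpha x),\ \lambda_2y_2+R_2(\alpha x),\
z+J(x,y_1,y_2)\big),
\end{equation}
where
\begin{equation}\label{J}
\begin{aligned}
J={}&\sum_{j,l}r_{j,l}(x)\Big((1-\omega_l)\,y_l-\gamma_{j,l}\,r_{j,l}(x)+c_{j,l}\Big)\\
&+\sum_{j=1}^m\Big(r(\beta_jx)^{j+2}-r(x)^{j+2}\Big)+\sum_{h=1}^L\Phi_h\,r(x)^{m+2+h}.
\end{aligned}
\end{equation}

\begin{propo}\label{pfour}
The map $H$ is periodic for some values of the $c_{j,l}$ if and only if
$\alpha,\lambda_1,\lambda_2$ are roots of unity and, $N$ being the order of $\alpha$,
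\begin{enumerate}[(a)]
\item $\Phi_1=\dots=\Phi_L=0$;
\item $\omega_l=\lambda_l^N\ne1$ for $l=1,2$;
\item there are integers $0\le n_j<N$ such that $\beta_j=\alpha^{-n_j}$ and
$\gamma_{j,l}=\lambda_l^{n_j}$ for all $j,l$.
\end{enumerate}
\end{propo}

\begin{proof}
The eigenvalues of $DH(\mathbf 0)$ are $\alpha,\lambda_1,\lambda_2,1$, so they are roots of
unity when $H$ is periodic. The iterate $H^N$ acts on $y_l$ by
\[
y_l\mapsto\lambda_l^Ny_l+\sum_{i=0}^{N-1}\lambda_l^iR_l(\alpha^{-i}x).
\]
The sum has a pole at $1/q_{0,l}$, so it is not zero. Hence periodicity also requires
$\lambda_l^N\ne1$. We assume these conditions from now on.

The functions
\[
u_l(x)=\frac1{1-\lambda_l^N}\sum_{i=0}^{N-1}\lambda_l^iR_l(\alpha^{-i}x)
\]
have only simple poles and satisfy $u_l(\alpha x)=\lambda_lu_l(x)+R_l(\alpha x)$. In the
coordinates $v_l=y_l-u_l(x)$ the map $H$ becomes
\[
\big(\alpha x,\ \lambda_1v_1,\ \lambda_2v_2,\ z+a_1(x)v_1+a_2(x)v_2+f(x)\big),
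\]
where $a_1,a_2\in\C(x)$ and $f(x)=J(x,u_1(x),u_2(x))$. Let $p$ be any common multiple of
the orders of $\alpha,\lambda_1,\lambda_2$. Since $\lambda_l^N\neq1$,
\[
\sum_{i=0}^{p-1}\lambda_l^i\,a_l(\alpha^ix)=
\Big(\sum_{h=0}^{p/N-1}\lambda_l^{hN}\Big)\sum_{i=0}^{N-1}\lambda_l^i\,a_l(\alpha^ix)=0 .
\]
So $H^p$ only adds $\frac pN\Tr f$ to $z$, and $H$ is periodic if and only if $\Tr f=0$.

Suppose that $\Tr f=0$. The first sum in \eqref{J} contributes to $f$ poles of order at
most two. If $h$ were the largest index with $\Phi_h\ne0$, then $\Tr f$ would have a pole of
order $m+2+h$ at $1$. This proves (a).

When $\beta_j\in\mu_N$, the $j$-th term of the second sum has zero trace. So if $j$ were the
largest index with $\beta_j\notin\mu_N$, then $\Tr f$ would have a pole of order $j+2$ at
$1$. Hence $\beta_j=\alpha^{-n_j}$ with $0\le n_j<N$, and $n_0=0$.

Once these conditions hold, only the first sum contributes to $\Tr f$. Its poles lie on the
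pairwise disjoint orbits $q_{j,l}^{-1}\mu_N$. On each of them the only possible double pole
is the pole $\xi=\alpha^{n_j}/q_{j,l}$ of $r_{j,l}$. We have $\lc_1(r_{j,l},\xi)=1$ and
$\lc_1(u_l,\xi)=\lambda_l^{n_j}/(1-\lambda_l^N)$, so
\begin{equation}\label{double}
\lc_2(\Tr f,\xi)=\frac{1-\omega_l}{1-\lambda_l^N}\,\lambda_l^{n_j}-\gamma_{j,l}.
\end{equation}
The vanishing of \eqref{double} for $j=0$ gives (b). Its vanishing for $j\geq1$ then gives
(c).

Conversely, assume (a), (b) and (c). By \eqref{double}, $\Tr f$ has at most simple poles, on
the orbits above. The parameter $c_{j,l}$ adds $c_{j,l}$ to $\lc_1(\Tr f,\xi)$ and does not
affect the polar parts on the other orbits. So these parameters can be chosen to remove all
the poles. Since $f$ is regular at $\infty$ and vanishes at $0$, Lemma~\ref{ltrace}(iii)
gives $\Tr f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{tfour}}

Call {\it special} a finite system of equations in the unknowns $N,n_1,\dots,n_m$, each of
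which has one of the forms
\begin{equation}\label{special}
n_i=1,\qquad n_i+n_j=n_h,\qquad n_1n_i=n_j,\qquad n_1n_i=Nn_j .
\end{equation}
A solution is required to consist of integers with $0\le n_j<N$ and $n_1\ge1$. The next
lemma uses the familiar device of packing several integers as the digits of a single one.

\begin{lem}\label{lspecial}
No algorithm decides whether a special system has a solution.
\end{lem}

\begin{proof}
By \cite{M70}, the solvability in $\N$ of a polynomial equation with integer coefficients is
undecidable. Naming the intermediate results, we can replace such an equation by a system
$\Sigma$ in unknowns $x_1,\dots,x_\nu\in\N$, made of equations $x_i=1$, $x_i+x_j=x_h$ and
$x_ix_j=x_h$, and containing the equation $x_1=1$.

Introduce unknowns $B=n_1$, $X$, $Y_j$ and $y_{ij}$. Replace each product $x_ix_j$ in
$\Sigma$ by $y_{ij}$, and add the conditions
\begin{gather*}
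x_i<B,\qquad y_{ij}<B,\qquad X=\sum_{i=1}^\nu x_iB^{2i},\qquad
Y_j=\sum_{i=1}^\nu y_{ij}B^{2i},\\
BX=Nx_1,\qquad BY_j=Nx_j .
\end{gather*}
This can be written as a special system. We use slack unknowns for the inequalities,
Horner's rule for $X$ and $Y_j$, and an unknown satisfying $n_i+n_i=n_i$ to represent zero.

In any solution $N=BX$, so $Y_j=x_jX=\sum_ix_ix_jB^{2i}$. Both $x_ix_j$ and $y_{ij}$ are less
than $B^2$. Comparing digits in base $B^2$ gives $y_{ij}=x_ix_j$, and so $\Sigma$ is
satisfied.

Conversely, given a solution of $\Sigma$, put $y_{ij}=x_ix_j$, take $B$ larger than all these
products, and let $N=BX$. Every unknown other than $N$, including the auxiliary ones, is at
most $\max(B,X,Y_1,\dots,Y_\nu)$, which is less than $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tfour}]
It suffices to take $k=4$, since we can add coordinates on which the maps act trivially.

Let $\K=\C$. Given a special system, consider the family \eqref{H} in which the polynomials
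$\Phi_h$ are $\omega_1-\alpha$, $\gamma_{1,1}-\lambda_2$, and one more for each equation of
the system. For the four forms in \eqref{special} these are, respectively,
\begin{equation}\label{phis}
\gamma_{i,1}-\lambda_1,\qquad\gamma_{i,1}\gamma_{j,1}-\gamma_{h,1},\qquad
\gamma_{i,2}-\gamma_{j,1},\qquad\gamma_{i,2}\,\beta_j-1 .
\end{equation}

Suppose that the family has a periodic member, and let $N,n_j$ be given by
Proposition~\ref{pfour}. Then $\lambda_1^N=\alpha\ne1$, so $N\ge2$. The order $N'$ of
$\lambda_1$ satisfies $N'/\gcd(N',N)=N$. Hence $N$ divides $N'$, and therefore $N'=N^2$. We
also have $\lambda_2=\lambda_1^{n_1}$, and $n_1\ne0$ because $\lambda_2^N\ne1$. The vanishing
of the polynomials \eqref{phis} now says that the equations of the system hold modulo $N^2$.
Both sides of each equation lie in $[0,N^2)$, so the equations hold in $\Z$.

Conversely, given a solution, let $\lambda_1$ be a primitive $N^2$-th root of unity, and put
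$\alpha=\lambda_1^N$ and $\lambda_2=\lambda_1^{n_1}$. Then $\lambda_1^N\neq 1$ and
$\lambda_2^N=\alpha^{n_1}\ne1$, because $0<n_1<N$. Define $\omega_l,\beta_j,\gamma_{j,l}$ by
(b) and (c) of Proposition~\ref{pfour}. All the $\Phi_h$ vanish, so the family has a periodic
member. The complex case follows from Lemma~\ref{lspecial}.

Let $\K=\R$. Take the maps $G$ of \eqref{G}, with $\kappa=\Phi$ as in Section~\ref{ssproof},
and regard them as maps of $\C^2=\R^4$. For all real values of the parameters, the
denominators in \eqref{G} are nonzero at $x=0$. Since $\tau(0)^2=-1$, the point $(0,-b(0)/2)$
is fixed. Moving it to the origin and separating real and imaginary parts, we get a pointed
family of maps of $\R^4$. Its members have the same periods as the corresponding maps
$F_{n,\ba}$, so properties (i)--(iii) of Theorem~\ref{tplane} hold for it.
\end{proof}

\section{Some consequences of the Hodge Index Theorem}\label{shodge}

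In this section all maps are considered over $\C$. The degree of a rational function is the
larger of the degrees of its numerator and denominator in lowest terms. For nonconstant
$R,R'\in\C(x,y)$ we denote by $[R,R']$ the number of preimages of a general point under the
map $(R,R')$, which is zero if this map is not dominant. On any smooth projective surface
where $R$ and $R'$ become morphisms to $\PP^1$, it is the intersection number of their fibers.

\begin{propo}\label{phodge}
Let $F$ be a periodic rational map of $\C^2$, let $R\in\C(x,y)$ be nonconstant, and let
$n\ge1$.
\begin{enumerate}[(i)]
\item $\deg F^n\le n^2\deg F$.
\item If $[R,R\circ F^n]>0$, then $[R,R\circ F^{2n}]<4\,[R,R\circ F^n]$.
\item If $R\circ F$ is a constant multiple of $R$, and a fixed point $\bx_0$ of $F$ is a point
of indeterminacy of $R$, then $\deg F^n<2(\deg R)^2$.
\end{enumerate}
\end{propo}

\begin{proof}
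Let $p$ be the period. Consider the closure in $(\PP^2\times\PP^1)^p$ of the image of
$\bx\mapsto(F^j(\bx),R(F^j(\bx)))_{0\le j<p}$, on which $F$ acts as the cyclic shift. Let $S$
be the minimal resolution of its normalization. There is a birational morphism
$\pi:S\to\PP^2$ such that $g=\pi^{-1}\circ F\circ\pi$ is an automorphism and $R\circ\pi$ is a
morphism to $\PP^1$.

Let $U=g^*$, an isometry of $\Pic(S)\otimes\R$ with $U^p=\Id$. Let $\ell$ be the pull-back of a
line and $\phi$ the class of a fiber of $R\circ\pi$. Then
\[
\ell^2=1,\quad\phi^2=0,\quad\ell\cdot\phi=\deg R,\quad
\deg F^n=\ell\cdot U^n\ell,\quad[R,R\circ F^n]=\phi\cdot U^n\phi .
\]
Let $h$ be any $U$-invariant class with $h^2>0$, for instance $\sum_{j<p}U^j\ell$. By the Hodge
Index Theorem, $\|v\|^2=-v^2$ defines a $U$-invariant Euclidean norm on $h^\perp$. For every
class $D$ we have $D-U^nD\in h^\perp$ and
\begin{equation}\label{norm}
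D\cdot U^nD-D^2=\tfrac12\|D-U^nD\|^2 .
\end{equation}

(i) The triangle inequality gives $\|\ell-U^n\ell\|\le n\|\ell-U\ell\|$. By \eqref{norm},
$\deg F^n-1\le n^2(\deg F-1)$.

(ii) Put $v=\phi-U^n\phi\ne0$, so that $\phi-U^{2n}\phi=v+U^nv$. We have
$\|v+U^nv\|\le2\|v\|$, with equality only if $U^nv=v$. In that case we would get
$0=\phi-U^{np}\phi=pv$, which is false. Now apply \eqref{norm}.

(iii) Since $R$ is indeterminate at $\bx_0$, the morphism $\pi$ factors through the blow-up of
$\bx_0$. Let $E$ be the total transform in $S$ of the exceptional curve of this blow-up. Then
$E^2=-1$ and $E\cdot\ell=0$. Also $E\cdot\phi\ge1$, because this number is the multiplicity at
$\bx_0$ of a general level curve of $R$.

Being periodic, $F$ is a local isomorphism at $\bx_0$. The automorphism $g$ maps
$\pi^{-1}(\bx_0)$ into itself, hence onto itself, and so $UE=E$. We also have $U\phi=\phi$.
Thus we may take $h=\phi+E$, for which $h^2\ge1$ and $\ell\cdot h=\deg R$. The component $v$ of
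$\ell$ in $h^\perp$ satisfies
\[
\|v\|^2=\frac{(\ell\cdot h)^2}{h^2}-1\le(\deg R)^2-1 .
\]
By \eqref{norm}, $\deg F^n=1+\frac12\|v-U^nv\|^2\le1+2\|v\|^2<2(\deg R)^2$.
\end{proof}

The next corollary is the point where both the real structure and the fixed point are used.

\begin{corol}\label{creal}
Let $F$ be a periodic rational map of $\R^2$ with a fixed point $\bx_0\in\R^2$. Suppose that
$R\circ F=M\circ R$ for a nonconstant $R\in\C(x,y)$ and a M\"obius map $M$ with $M^2\ne\Id$.
Then $\deg F^n<8(\deg R)^2$ for all $n\geq 1$.
\end{corol}

\begin{proof}
The map $M$ has finite order. After composing $R$ with a M\"obius map, which does not change
its degree, we may assume that $R\circ F=\zeta R$, where $\zeta$ is a root of unity and
$\zeta^2\ne1$. Let $\bar R$ be obtained from $R$ by conjugating the coefficients, and put
$T=R/\bar R$. Since $F$ is real, $T\circ F=\zeta^2T$. Moreover $|T|=1$ on a dense subset of
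$\R^2$.

If $T$ extended to $\bx_0$ as a map to $\PP^1$, we would have $|T(\bx_0)|=1$ and
$T(\bx_0)=\zeta^2T(\bx_0)$, which is impossible. So Proposition~\ref{phodge}(iii) applies to
$T$, whose degree is at most $2\deg R$.
\end{proof}

\section{Proof of Theorem \ref{tpos}}\label{spos}

\subsection{Five conditions on a birational map}

We need the following classification, see \cite[Thm.~0.2]{DF} and \cite{Gi}.

\begin{teo}[{\bf Gizatullin, Diller-Favre}]\label{tdf}
Every birational map $F$ of $\C^2$ is of one of the following types.
\begin{enumerate}[(1)]
\item $\deg F^n$ is bounded, and some iterate of $F$ is birationally conjugate to an
automorphism, isotopic to the identity, of a smooth projective surface.
\item $\deg F^n$ grows linearly, and $F$ preserves a pencil of rational curves.
\item $\deg F^n$ grows quadratically, and $F$ is birationally conjugate to an automorphism $g$
of a smooth projective surface that preserves a genus one fibration, with $\|(g^n)^*\|$ growing
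quadratically.
\item $\deg F^n$ grows exponentially.
\end{enumerate}
\end{teo}

We attach to these types conditions that can be checked on finitely many iterates. For $e\ge1$
and a birational map $F$ of $\C^2$, they are as follows.
\begin{itemize}
\item[(A$_e$)] There is a vector space $W$ of polynomials of degree at most $e$, containing
$w,wx,wy$ for some $w\ne0$, such that $W\circ F=\vartheta W$ for some $\vartheta\in\C(x,y)$.
\item[(B$_e$)] $\deg F^n>n^2\deg F$ for some $1\le n\le e$.
\item[(C$_e$)] $[R,R\circ F^{2n}]=4[R,R\circ F^n]>0$ for some $1\le n\le e$ and some nonconstant
$R$ with $\deg R\le e$.
\item[(D$_e$)] A birational map of degree at most $e$ conjugates $F^2$ to
$(t,y)\mapsto(t,A(t)\cdot y)$. Here $A(t)$ is a $2\times2$ matrix of polynomials of degree at
most $e$, acting as a M\"obius map, and $(\tr A)^2/\det A$ is not constant.
\item[(E$_e$)] $R\circ F=M\circ R$ and $\deg F^n\ge8(\deg R)^2$, for some $1\le n\le e$, some
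nonconstant $R$ with $\deg R\le e$, and some M\"obius map $M$ with $M^2\ne\Id$.
\end{itemize}

Condition (A$_e$) implies that $\deg F^n\le e$ for all $n$. Indeed, $W\circ F^n=\vartheta_nW$ for
some $\vartheta_n$. Applying this to $w,wx,wy$ we get $F^n=(w_1/w_0,w_2/w_0)$ with
$w_0,w_1,w_2\in W$.

\begin{propo}\label{pfive}
There is a computable function $e(d)$ such that every birational map of $\C^2$ of degree at most
$d$ satisfies one of the five conditions with $e=e(d)$.
\end{propo}

\begin{proof}
We first show that each birational map $F$ satisfies one of them for some $e$, following the
types of Theorem~\ref{tdf}.

\smallskip
\noindent\textsl{Type (1).} Let $F^k$ be conjugate to an automorphism $g$ of a surface $S$, with
$g$ isotopic to the identity. Since $S$ is rational, $g$ acts trivially on $\Pic(S)$. Choose a
divisor $D$ on $S$ such that $W_0=H^0(S,\mathcal O(D))\subset\C(x,y)$ contains $1,x,y$. As $g^*D$
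is linearly equivalent to $D$, we have $W_0\circ F^k=\vartheta W_0$ for some $\vartheta$. The
space $W$ spanned by the products $\prod_{j=0}^{k-1}w_j\circ F^j$, with $w_j\in W_0$, contains
$1,x,y$ and satisfies $W\circ F=\vartheta W$. Clearing denominators we get (A$_e$).

\smallskip
\noindent\textsl{Type (2).} The map $F$ is birationally conjugate to
$(t,y)\mapsto(M(t),A_1(t)\cdot y)$, where $M$ is a M\"obius map and
$A_1\in\mathrm{GL}_2(\C(t))$. If $M^2\ne\Id$, then (E$_e$) holds for large $e$, because the
degrees are unbounded.

If $M^2=\Id$, then $F^2$ is conjugate to $(t,A(t)\cdot y)$. Suppose that $(\tr A)^2/\det A$ is
constant. Then either $\tr A=0$ and $A^2$ is scalar, or $A/\tr A$ has a constant characteristic
polynomial. In both cases the Cayley-Hamilton Theorem shows that the iterates have bounded
degree, a contradiction. So (D$_e$) holds for large $e$.

\smallskip
\noindent\textsl{Type (3).} Let $S$ be the surface on which $g$ acts, and let $\xi$ be the class
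of a fiber of the genus one fibration. As $S$ is rational and is not $\PP^2$, it has a fibration
$R:S\to\PP^1$ by rational curves. Let $\phi$ be the class of its fibers. The two fibrations are
different, so $\phi\cdot\xi>0$.

By Kronecker's theorem some power $U=(g^n)^*$ is unipotent on $\Pic(S)$, and its Jordan blocks
have size at most three. So $q(j)=\phi\cdot U^j\phi$ is a polynomial in $j\in\Z$ of degree at
most two. It is even and vanishes at $0$, hence $q(2)=4q(1)$.

If $q(1)=0$, then $g^n$ permutes the fibers of $R$. Then $U$ fixes the class $\phi+\xi$, which
has positive square, and by the Hodge Index Theorem the powers of $U$ are bounded. This is a
contradiction. Hence $q(1)>0$, and (C$_e$) holds for large $e$.

\smallskip
\noindent\textsl{Type (4).} Condition (B$_e$) holds for large $e$.

\smallskip
Now fix $d$. The inverse of a plane birational map has the same degree as the map. So the
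coefficient vectors of the birational maps of degree at most $d$ form a constructible set
$\mathcal V$. Let $\mathcal V_e\subset\mathcal V$ consist of those that satisfy none of the five
conditions for the value $e$. Each condition involves only polynomials of degree bounded in terms
of $d$ and $e$, degrees of rational maps, and cardinalities of general fibers. Hence
$\mathcal V_e$ is constructible, and a description of it can be computed from $d$ and $e$ by
quantifier elimination.

The sets $\mathcal V_e$ decrease, and we have just seen that their intersection is empty. Their
Zariski closures stabilize at some closed set $\mathcal Z$. If $\mathcal Z\ne\emptyset$, each
$\mathcal V_e$ contains a dense open subset of $\mathcal Z$. Since $\C$ is uncountable, these
open sets have a common point, a contradiction. So $\mathcal V_e=\emptyset$ for some $e$. We
define $e(d)$ as the least such $e$, which is found by testing $e=1,2,\dots$ in turn.
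\end{proof}

\subsection{End of the proof}

(i) Let $F$ be a periodic rational map of $\R^2$ of degree at most $d$ with a fixed point, and let
$e=e(d)$. Proposition~\ref{phodge} excludes (B$_e$) and (C$_e$), and Corollary~\ref{creal} excludes
(E$_e$). If $A$ has finite order in $\mathrm{PGL}_2(\C(t))$, then the quotient of its eigenvalues
is a root of unity and $(\tr A)^2/\det A$ is constant. This excludes (D$_e$). By
Proposition~\ref{pfive}, $F$ satisfies (A$_e$), and so $\deg F^n\le e$ for all $n$.

\smallskip
(ii) Let $d$ bound the degrees in the family, and put $e=e(d)$ and $L_\ba=DF_\ba(\mathbf 0)$. Let
$\mathcal S$ be the set of $\ba\in\R^m$ such that $F_\ba$ is birational, satisfies (A$_e$), and is
linearizable up to order $e+1$. The last condition means that there is a polynomial map
$\psi(\bx)=\bx+O(|\bx|^2)$ of degree at most $e+1$ with
\[
\psi\circ F_\ba=L_\ba\,\psi+O(|\bx|^{e+2}).
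\]
The set $\mathcal S$ is semialgebraic, and it can be computed by quantifier elimination \cite{Ta}.

Suppose that $F_\ba$ has period $p$. It satisfies (A$_e$) by the proof of (i). The
Montgomery-Bochner map $\frac1p\sum_{j<p}L_\ba^{-j}F_\ba^{\,j}$ is an analytic local conjugation
between $F_\ba$ and $L_\ba$. Hence $\ba\in\mathcal S$ and $L_\ba$ has order $p$.

Conversely, let $\ba\in\mathcal S$ and let $L_\ba$ have order $p$. Then
$F_\ba^{\,p}(\bx)=\bx+O(|\bx|^{e+2})$. Write $F_\ba^{\,p}=(w_1/w_0,w_2/w_0)$ with polynomials of
degree at most $e$. The polynomials $w_1-xw_0$ and $w_2-yw_0$ have degree at most $e+1$ and vanish
to order $e+2$ at the origin, so they are zero. Thus $F_\ba^{\,p}=\Id$. No smaller iterate is the
identity, because $L_\ba$ has order $p$.

\smallskip
(iii) Recall that each individual period can be tested. A real $2\times2$ matrix has order $p\ge3$
if and only if its determinant is $1$ and its trace is $2\cos(2\pi j/p)$ with $\gcd(j,p)=1$. The
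set
\[
\mathcal T=\{\tr L_\ba:\ \ba\in\mathcal S,\ \det L_\ba=1\}\cap(-2,2)
\]
is a computable finite union of algebraic points and of intervals with algebraic endpoints.

Suppose that $\mathcal T$ is finite. The number $2\cos(2\pi j/p)$ has degree $\varphi(p)/2$ over
$\mathbb Q$, where $\varphi$ is Euler's function. This gives a computable upper bound for the
periods.

Otherwise we can compute an interval $I\subset(0,1/2)$, of rational length $|I|>0$, such that
$2\cos(2\pi u)\in\mathcal T$ for all $u\in I$. By inclusion-exclusion, $I$ contains at least
$|I|\varphi(p)-2^{\omega(p)}$ reduced fractions with denominator $p$, where $\omega(p)$ is the
number of primes dividing $p$. This quantity is positive for all $p$ beyond a computable bound,
and all these $p$ are periods. In both cases only finitely many values of $p$ remain to be tested.
\qed

\begin{nota}
The proof applies without change when the parameters range over a semialgebraic set defined over
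$\mathbb Q$. So it also covers families whose real fixed point depends algebraically on the
parameters, as in the Lyness recurrence: one adds the coordinates of the fixed point to the
parameters and translates it to the origin.
\end{nota}

\begin{nota}
Item (i) of Theorem~\ref{tpos} fails for complex maps, and also for real maps without fixed points.
If $\alpha$ has even order $N$, the map $(\alpha x,\tau(x)^2y)$ fixes the origin and has period
$N$, by \eqref{w}. Its degree is three, while its $(N/2)$-th iterate has degree at least $N$. Its
real form, which is \eqref{F} with $B=0$, gives the real example.
\end{nota}

\end{document}
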